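\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[left=2.3cm,top=2cm,right=2.3cm,bottom=2cm,nohead,foot=1cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{{\textup{Tr}}}
\newcommand{\Dom}{{\textup{Dom}}}
\newcommand{\HS}{{\textup{HS}}}
\newcommand{\ii}{{\textup{i}}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
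\newcommand{\cT}{{\mathcal T}}

\title{Diffusion by quantum reflections without an adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I consider the Lindblad equation for a particle that moves in a one-dimensional Dirac comb and receives random momentum kicks. Clark proved a central limit theorem for its position when the initial momentum is large, the kicks are adiabatically rare, and the time lies in an intermediate window. He conjectured that the adiabatic assumption can be dropped. I prove this conjecture, with an explicit diffusion constant, and find the limit law of the position on every diverging time scale. In particular, for the fixed equation and an arbitrary initial state, the position divided by $t^{5/4}$ converges in law, which confirms a second conjecture of Clark. The kick density is only assumed to be symmetric with a finite second moment. Under mild further conditions, the second moment of the position is asymptotic to an explicit multiple of $t^{5/2}$.
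\end{abstract}

\section{Introduction}

This article determines the long-time position distribution of a quantum particle that moves through a periodic array of $\delta$-potentials while a noise kicks its momentum. A kick occasionally leaves the particle near a momentum satisfying the Bragg condition, and the particle may then be reflected. These reflections slow the transport. The effect was found by Clark~\cite{Dispersion,Ballistic}, who established it when kicks are extremely rare on the time scale of the Hamiltonian. I show that no such separation of scales is needed.

The model is the following Lindblad equation for density matrices on $L^2(\R)$:
\begin{align}\label{Model}
\frac{d}{dt}\rho_t=-\frac{\ii}{\eps}[H,\rho_t]+\int_\R dv\,j(v)\big(e^{\ii vX}\rho_te^{-\ii vX}-\rho_t\big),\qquad H=P^2+\alpha\sum_{n\in\Z}\delta(X-2\pi n).
\end{align}
Here $X$ and $P$ are position and momentum, and $\alpha,\eps>0$. The kick density satisfies
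\begin{align}\label{Rates}
j(v)=j(-v)\geq0,\qquad 0<\cR:=\int_\R dv\,j(v)<\infty,\qquad \sigma:=\int_\R dv\,j(v)v^2<\infty .
\end{align}
The initial state is $\rho_\bp:=e^{\ii\bp X}\rho e^{-\ii\bp X}$, where $\rho$ is a fixed density matrix and $\bp\geq 0$. I write $\mathbf x_t$ for a random variable with the position distribution of $\rho_t$.

The main theorem of~\cite{Ballistic} takes $\bp=\bp_0/\lambda$, $\eps=\lambda^\varrho$, and $t=T/\lambda^\gamma$, with
$$1<\gamma<2\qquad\text{and}\qquad\varrho>\gamma .$$
It states that $\lambda^{(\gamma+2\varrho+3)/2}\mathbf x_t$ converges as $\lambda\searrow0$ to a centered Gaussian with variance $16T\bp_0^3/(\alpha\cR)$. It assumes that $\rho$ is a pure state with fourth moments in $X$ and $P$. It also assumes that $j$ has an exponential moment, has a bounded periodization, and is bounded below on $[-1,1]$. Clark conjectured there that a central limit theorem also holds for $\varrho=0$, with some diffusion constant. In~\cite{Dispersion} he derived a classical momentum process from~(\ref{Model}) in the limit $\eps\searrow0$ and proved a limit theorem for its time integral on the scale $t^{5/4}$. He conjectured that the quantum particle itself spreads as $t^{5/4}$ for each fixed $\eps$, in contrast with $t^{3/2}$ when the comb is absent. To my knowledge both conjectures have remained open.

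I prove both conjectures, for every $\rho$ and assuming only~(\ref{Rates}). The answers involve the constant
\begin{align}\label{Nu}
\nu_\eps:=\frac{\alpha^2\cR}{4\sqrt{\alpha^2+\pi^2\eps^2\cR^2}} .
\end{align}
For all $\varrho\geq0$, the motion is ballistic when $0<\gamma<1$, a telegraph process when $\gamma=1$, Gaussian when $1<\gamma<2$, and a time-changed Brownian motion when $\gamma\geq2$. The diffusion constant in the Gaussian window is Clark's whenever $\varrho>0$, and for $\varrho=0$ it is
\begin{align}\label{Theta}
\frac{4\bp_0^3}{\nu_1}=\frac{16\bp_0^3}{\alpha\cR}\sqrt{1+\frac{\pi^2\cR^2}{\alpha^2}} .
\end{align}
For fixed $\eps$ and $\bp=0$, there are independent standard Brownian motions $B,B'$ such that, as $t\to\infty$,
\begin{align}\label{FiveFourths}
\frac{\mathbf x_t}{t^{5/4}}\Longrightarrow\frac{2\sigma^{3/4}}{\eps\sqrt{\nu_\eps}}\int_0^1|B_s|^{3/2}\,dB'_s .
\end{align}

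The constant~(\ref{Nu}) has a simple heuristic explanation. A large momentum $p=\frac n2+\theta$, with $n\in\Z$ and $|\theta|\leq\frac14$, is coupled to its reflection $p-n$ with strength $g=\frac{\alpha}{2\pi}$ and detuning $\Delta=2n\theta$. If this two-level system oscillates until the next kick, the probability of reflection is
$$\frac{2g^2}{\Delta^2+4g^2+\eps^2\cR^2}.$$
Averaging over $\theta$ and multiplying by $\cR$ gives the reflection rate $\nu_\eps/|p|$. A particle with velocity $\pm2p/\eps$ that turns at this rate gains variance at the rate $4|p|^3/(\eps^2\nu_\eps)$. Meanwhile $|p|$ diffuses with variance $\sigma t$. The difficulty is that a kick does not destroy the coherence between the transmitted and reflected waves. In~\cite{Ballistic} the coherences are removed by fast oscillations, at a cost of order $\eps$ per kick, and this forces $\varrho>\gamma$. Here they are controlled by a Poincar\'e inequality for the resolvent, so that no error is summed over the kicks.

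Several ingredients come from earlier work. The reflection mechanism, the form of the limit in~(\ref{FiveFourths}), and the use of fiber decompositions and random unitaries for this model are due to Clark. Writing a characteristic function through a contraction semigroup on a Hilbert--Schmidt space is the approach taken for noisy lattice models in~\cite{KS,STZ}. I use the perturbed test function method~\cite{PSV,EK} and dual norms in the spirit of Kipnis and Varadhan~\cite{KV}. Poincar\'e inequalities that combine a degenerate dissipation with a Hamiltonian flow appear in~\cite{AAMN} for kinetic equations and in~\cite{LiLu} for Lindblad equations. The inequality needed here is proved from scratch.

The article has the following structure. Section~\ref{SecPrelim} sets up the fiber decomposition and the norms. Section~\ref{SecMain} states the main results and reduces the limit laws to three approximations. Section~\ref{SecBloch} estimates the reflection probabilities. Sections~\ref{SecDiag}--\ref{SecLimit} justify the three approximations, and Sect.~\ref{SecMoment} treats the second moment.

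\section{Preliminary discussion}\label{SecPrelim}

\subsection{The Dirac comb Hamiltonian}

The operator $H$ is defined by the closed form $\int|\psi'|^2+\alpha\sum_n|\psi(2\pi n)|^2$ on the Sobolev space $\mathbf H^1(\R)$; see~\cite{Solve}. It satisfies $P^2\leq H\leq C(1+P^2)$, and for $v\in\R$,
\begin{align}\label{Boost}
H^{(v)}:=e^{-\ii vX}He^{\ii vX}=H+2vP+v^2,\qquad\Dom(H^{(v)})=\Dom(H).
\end{align}
From now on wave functions are written in the momentum representation, in which $L^2(\R)=\int_{[0,1)}^\oplus d\phi\,\ell^2(\phi+\Z)$. By Parseval's identity, the fiber $H_\phi$ of $H$ has the form $\sum_pp^2|\psi(p)|^2+g|\sum_p\psi(p)|^2$, where $g:=\frac\alpha{2\pi}$. Thus $\Dom(H_\phi)\subset\ell^1$, and
\begin{align}\label{Fiber}
(H_\phi\psi)(p)=p^2\psi(p)+g\sum_{q\in\phi+\Z}\psi(q),\qquad\psi\in\Dom(H_\phi).
\end{align}

\subsection{The dynamics in the Heisenberg representation}

The solution of~(\ref{Model}) is $\Phi_t(\rho)=\E[U_t\rho U_t^*]$. The random unitary $U_t$ follows the group $e^{-\ii sH/\eps}$, interrupted by kicks $e^{\ii vX}$ that arrive with rate density $j(v)$; see~\cite[Appx.A]{Dispersion}.

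An operator $G$ that commutes with $e^{2\pi\ii P}$ has fibers $G_\phi$ and a kernel $G(p,q)$ defined for $p-q\in\Z$. Let $\cK$ be the Hilbert space of such kernels with
$$\|G\|_2^2:=\int_0^1d\phi\,\|G_\phi\|_\HS^2=\int_\R dp\sum_{q\in p+\Z}|G(p,q)|^2<\infty .$$
I identify a function $F:\R\to\mathbb C$ with the diagonal operator $F(P)$. Then $L^2(\R)$ is a closed subspace of $\cK$, and $\Pi$ denotes the orthogonal projection onto it. The translations $(\cT_vG)(p,q):=G(p+v,q+v)$ form a unitary group on $\cK$ that commutes with $\Pi$. Set
$$\cJ:=\int_\R dv\,\frac{j(v)}\cR\,\cT_v,\qquad\cS:=\cR(1-\cJ),\qquad\cD(G):=\langle G,\cS G\rangle .$$
The operator $\cJ$ is a self-adjoint contraction. In the spectral representation $\cT_v=e^{\ii vx}$, the operator $\cS$ is multiplication by $\cR-\widehat j(x)$, where $\widehat j(x)=\int dv\,j(v)e^{\ii vx}$. By~(\ref{Rates}) and the Riemann--Lebesgue lemma,
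\begin{align}\label{Symbol}
c\min(1,x^2)\leq\cR-\widehat j(x)\leq\min\big(2\cR,\tfrac\sigma2x^2\big).
\end{align}
In particular, $\|\cS G\|_2^2$ and $\|\cT_vG-G\|_2^2$ for $|v|\leq1$ are bounded by $C\cD(G)$.

For $k\in\R$, let $\cM_k$ be the self-adjoint operator on $\cK$ such that $e^{\ii s\cM_k}G=e^{\ii sH^{(k)}/\eps}Ge^{-\ii sH/\eps}$. Expanding in the number of kicks shows that
\begin{align}\label{Twist}
\Phi_s^*\big(e^{\ii kX}G\big)=e^{\ii kX}\,\Phi_s^{(k)}G,\qquad\text{where}\quad\Phi_s^{(k)}:=e^{s\cL_k},\quad\cL_k:=\ii\cM_k-\cS .
\end{align}
Throughout, $u:=k/\eps$. If $G\in\Dom(\cM_0)$ and $PG\in\cK$, then testing the fibers of $G$ between vectors in $\Dom(H_\phi)$ and using~(\ref{Boost}) gives
\begin{align}\label{Drift}
G\in\Dom(\cM_k)\qquad\text{and}\qquad\cM_kG=\cM_0G+u(2P+k)G .
\end{align}
The average of the Hamiltonian evolution over the time between two kicks is
$$\cA:=\cR(\cR-\ii\cM_0)^{-1}=\int_0^\infty ds\,\cR e^{-\cR s}e^{\ii s\cM_0},\qquad\text{and I set}\quad\cB:=1-\cA .$$
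Since $\ii\cM_0\cA=-\cR\cB$, every $F\in\cK$ satisfies
\begin{align}\label{Identity}
\cL_0\cA F=-\cS F-\cR\cJ\cB F .
\end{align}

\subsection{Some notational conventions}

Besides $\|\cdot\|_2$, I use three norms. The last two depend on $k$ and on a parameter $z\in(0,1]$.
\begin{align*}
\|G\|_*^2&:=\int_0^1d\phi\,\|G_\phi\|^2,\quad\text{where $\|G_\phi\|$ is the operator norm},\\
\|G\|_+^2&:=z\|G\|_2^2+\cD(G)+\|\cM_kG\|_2^2,\\
\|W\|_-&:=\|W\|_2+\sup\big\{|\langle G,W\rangle|:\ G\in\Dom(\cM_k),\ \|G\|_+\leq1\big\}.
\end{align*}
Note that $\|G\|_*\leq\|G\|_2$, that $\|F\|_*\leq\|F\|_\infty$ for functions, and that
\begin{align}\label{Crude}
\|W\|_-\leq2z^{-1/2}\|W\|_2 .
\end{align}
The group $e^{\ii s\cM_k}$ is isometric and $\cJ$ is contractive for $\|\cdot\|_*$. Hence $\Phi^{(k)}_s$ extends to a strongly continuous contraction semigroup on the completion $\cK_*$ of $\cK$ in this norm.

The even and odd parts of a function $F$ are $F_e$ and $F_o$, and $\langle p\rangle:=1+|p|$. The parameter $\eps$ is always bounded above. Constants $c,C>0$ may depend on this bound, on $\alpha$ and $j$, and on test functions and states that are held fixed. They are uniform as $\eps\searrow0$.

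\section{Statements of the main results with proof sketches}\label{SecMain}

\subsection{The limit laws}

Below, $B$ and $B'$ are independent standard Brownian motions and $\mathbf N$ is a rate-one Poisson process.

\begin{theorem}\label{ThmMain}
Assume~(\ref{Rates}), and let $\rho$ be any density matrix. Take a sequence of parameters $(\eps,\bp,t)$ with $t\to\infty$ and $\eps\to\eps_0\in[0,\infty)$, and put $\nu:=\nu_{\eps_0}$.
\begin{enumerate}
\item If $t/\bp\to a\in[0,\infty)$, then\quad $\displaystyle\frac{\eps\mathbf x_t}{\bp t}\Longrightarrow2\int_0^1ds\,(-1)^{\mathbf N(a\nu s)}$.
\item If $t/\bp\to\infty$ and $t/\bp^2\to0$, then\quad $\displaystyle\frac{\eps\mathbf x_t}{\sqrt{\bp^3t}}\Longrightarrow\mathcal N\Big(0,\frac4\nu\Big)$.
\item If $\bp/\sqrt t\to b\in[0,\infty)$, then\quad $\displaystyle\frac{\eps\mathbf x_t}{t^{5/4}}\Longrightarrow\frac2{\sqrt\nu}\int_0^1\big|b+\sqrt\sigma B_s\big|^{3/2}dB_s'$.
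\end{enumerate}
\end{theorem}

Every sequence with $t\to\infty$ and bounded $\eps$ has a subsequence to which one of the three cases applies. Case (3) with $\bp=0$ and fixed $\eps$ is~(\ref{FiveFourths}). In the parameters of~\cite{Ballistic}, the theorem reads as follows.

\begin{corollary}\label{CorMain}
Let $\bp=\bp_0/\lambda$, $\eps=\lambda^\varrho$, and $t=T/\lambda^\gamma$, where $\bp_0,T,\gamma>0$ and $\varrho\geq0$. Put $\nu=\alpha\cR/4$ if $\varrho>0$ and $\nu=\nu_1$ if $\varrho=0$. As $\lambda\searrow0$,
\begin{align*}
&0<\gamma<1:&\lambda^{\gamma+\varrho+1}\mathbf x_t&\Longrightarrow2\bp_0T,\\
&\gamma=1:&\lambda^{\varrho+2}\mathbf x_t&\Longrightarrow2\bp_0\textstyle\int_0^Tds\,(-1)^{\mathbf N(\nu s/\bp_0)},\\
&1<\gamma<2:&\lambda^{(\gamma+2\varrho+3)/2}\mathbf x_t&\Longrightarrow\mathcal N\big(0,4T\bp_0^3/\nu\big),\\
&\gamma\geq2:&\lambda^{\varrho+5\gamma/4}\mathbf x_t&\Longrightarrow2\nu^{-1/2}\textstyle\int_0^T\big|\bp_01_{\gamma=2}+\sqrt\sigma B_s\big|^{3/2}dB_s' .
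\end{align*}
\end{corollary}

The proof of Thm.~\ref{ThmMain} passes through three approximations.
\begin{enumerate}[(I).]
\item \textbf{Diagonal approximation:} A kernel that is nearly invariant under both the kicks and the Hamiltonian is close to a slowly varying function of the momentum. This makes the resolvent of $\cL_k$ stable.
\item \textbf{Classical approximation:} On the corrected test functions $\cA F$, the generator $\cL_k$ acts approximately as
$$\cL_u^{\textup{cl}}F(p):=\frac\sigma2F''(p)+2\ii upF(p)+\frac{\nu_\eps}{|p|}\big(F(-p)-F(p)\big).$$
\item \textbf{Scaling limit:} After rescaling, $\Phi^{(k)}$ converges to a Feynman--Kac semigroup.
\end{enumerate}

To state (III), put $w:=\sqrt t$ and $L:=\bp+w$, and fix $\xi\in\R$. In each case of Thm.~\ref{ThmMain}, define $u$, a space $\Sigma$, a map $\mathbf y:\R\to\Sigma$, a point $y_0\in\Sigma$, and an operator $\cG$ by the table below. Primes denote derivatives in the real variable $y$, and $\varsigma\in\{\pm1\}$.
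\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|l|}
\hline
&$u$&$\Sigma$&$\mathbf y(p)$&$y_0$&$\cG f$\\
\hline\hline
(1)&$\frac{\xi}{\bp t}$&$\R\times\{\pm1\}$&$\big(\frac{|p|-\bp}w,\textup{sgn}\,p\big)$&$(0,1)$&$\frac\sigma2f''+2\ii\xi\varsigma f+a\nu\big(f(y,-\varsigma)-f(y,\varsigma)\big)$\\
\hline
(2)&$\frac{\xi}{\sqrt{\bp^3t}}$&$\R$&$\frac{|p|-\bp}w$&$0$&$\frac\sigma2f''-\frac{2\xi^2}\nu f$\\
\hline
(3)&$\frac{\xi}{t^{5/4}}$&$\R$&$\frac{|p|}w$&$b$&$\frac\sigma2f''-\frac{2\xi^2}\nu|y|^3f$\\
\hline
\end{tabular}
\end{center}
In case (3) all functions on $\Sigma$ are taken to be even. Let $\Theta f:=f\circ\mathbf y$. Let $T_s^\xi$ be the Feynman--Kac semigroup of $\cG$ on $C_0(\Sigma)$. It is the transition semigroup of $y+\sqrt\sigma B_s$, joined in case (1) by a sign that flips at rate $a\nu$, and weighted by the exponential of the time integral of the $\xi$-dependent term. Thus $\xi\mapsto(T_1^\xi1)(y_0)$ is the characteristic function of the limit claimed in Thm.~\ref{ThmMain}.

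The precise forms of (I), (II), and (III) are the next three statements.

\begin{lemma}\label{LemDiag}
Let $|k|\leq\frac18$, $z\in(0,1]$, and $G\in\Dom(\cM_k)$.
\begin{enumerate}
\item There is an $h\in\mathbf H^1(\R)$ with $\|G-h\|_2+\|h'\|_2+z^{1/4}\|h\|_\infty\leq C\|G\|_+$. In particular, $\|G\|_*\leq Cz^{-1/4}\|G\|_+$.
\item $\|G\|_+\leq C\|(z-\cL_k)G\|_-$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemClassical}
Let $t\to\infty$, $z=1/t$, and $uLw\to0$. Let $F$ be functions, depending on the parameters, that have Lipschitz derivatives, are supported in $\{||p|-\bp|\leq Cw\}$, and satisfy
\begin{align}\label{Admissible}
\|F^{(i)}\|_\infty\leq Cw^{-i}\quad(i=0,1,2),\qquad|F_o(p)|\leq CL^{-3/2}w^{-1}p^2 .
\end{align}
Then $\cA F\in\Dom(\cM_k)$, $\|\cB F\|_2=O(w^{-1/2})$, and $\|\cL_k\cA F-\cL_u^{\textup{cl}}F\|_-=o(w^{-1/2})$.
\end{lemma}

\begin{theorem}\label{ThmSemigroup}
In each case of Thm.~\ref{ThmMain}, $\|\Phi_{st}^{(k)}\Theta f-\Theta T_s^\xi f\|_*\to0$ for all $\xi\in\R$, $s\geq0$, and $f\in C_0(\Sigma)$.
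\end{theorem}

\begin{proof}[Proof of Thm.~\ref{ThmMain}]
Take $f\in C_c(\Sigma)$ with $0\leq f\leq1$. The operator $G:=\Phi_{st}^{(k)}\Theta f-\Theta T_s^\xi f$ has norm at most $2$, and $\|G\|_*\to0$ by Thm.~\ref{ThmSemigroup}. If $\psi$ is bounded and compactly supported in momentum, then $\|Ge^{\ii\bp X}\psi\|\leq C_\psi\|G\|_*$. Hence $Ge^{\ii\bp X}\to0$ strongly. Also $e^{\ii kX}\to1$ strongly, since $k=\eps u\to0$. Finally, $\mathbf y(p+\bp)\to y_0$ for each $p$, so $e^{-\ii\bp X}(\Theta T^\xi_sf)e^{\ii\bp X}$ converges strongly to the scalar $T_s^\xi f(y_0)$. By~(\ref{Twist}),
\begin{align}\label{Joint}
\Tr\big[\Phi_{st}(\rho_\bp)e^{\ii kX}\Theta f\big]=\Tr\big[\rho_\bp e^{\ii kX}\Phi_{st}^{(k)}\Theta f\big]\longrightarrow T_s^\xi f(y_0).
\end{align}
The Cauchy--Schwarz inequality and~(\ref{Joint}) with $\xi=0$ give
$$\big|\Tr\big[\Phi_t(\rho_\bp)e^{\ii kX}(1-\Theta f)\big]\big|^2\leq\Tr\big[\Phi_t(\rho_\bp)(1-\Theta f)\big]\longrightarrow1-T_1^0f(y_0).$$
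The limit on the right tends to zero as $f\nearrow1$. Therefore $\E[e^{\ii u\eps\mathbf x_t}]=\Tr[\Phi_t(\rho_\bp)e^{\ii kX}]$ converges to $(T_1^\xi1)(y_0)$, and L\'evy's continuity theorem finishes the proof.
\end{proof}

\subsection{The second moment}

The next theorem needs more than~(\ref{Rates}). Its conditions on $j$ are weaker than those in~\cite{Dispersion,Ballistic}, but I do not claim that they are optimal.

\begin{theorem}\label{ThmMoment}
In addition to~(\ref{Rates}), assume that $\int dv\,j(v)v^4<\infty$ and that $\sum_{n\in\Z}j(\cdot+n)$ is bounded. Fix $\eps>0$ and a density matrix $\rho$ with $\Tr[\rho X^2]+\Tr[\rho P^2]<\infty$. Then
$$\lim_{t\to\infty}\frac{\Tr[\Phi_t(\rho)X^2]}{t^{5/2}}=\frac{16}5\sqrt{\frac2\pi}\;\frac{\sigma^{3/2}}{\eps^2\nu_\eps}.$$
\end{theorem}

\section{Bloch functions and reflection probabilities}\label{SecBloch}

\subsection{Bloch functions}

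Divide $\R$ into the cells $I_n:=\frac n2+[-\frac14,\frac14)$, $n\in\Z$. For $p=\frac n2+\theta\in I_n$, call $p^*:=p-n=-\frac n2+\theta$ the \emph{partner} of $p$. Then $p^{**}=p$. The offset $\theta$ is the same for all momenta in a fiber $\phi+\Z$. The symbol $\sum'_q$ denotes a sum over $q\in p+\Z$ with $q\neq p,p^*$. Such $q$ satisfy $|p-q|\geq1$ and $|p+q|\geq\frac12$, so
\begin{align}\label{Spacing}
|p^2-q^2|\geq c\,\big\langle|p|+|q|\big\rangle\big\langle|p|-|q|\big\rangle .
\end{align}
With $\eta(p):=\log(2+|p|)/\langle p\rangle$, it follows that
\begin{align}\label{Sums}
\sideset{}{'}\sum_q\frac1{|p^2-q^2|}\leq C\eta(p),\qquad\sideset{}{'}\sum_q\frac1{|p^2-q^2|^2}\leq\frac C{\langle p\rangle^2}.
\end{align}
For the partner, $|p^2-p^{*2}|=2|n\theta|\geq|p\theta|$ when $n\neq0$.

\begin{lemma}\label{LemBloch}
For $\phi\notin\frac12\Z$, the operator $H_\phi$ has an orthonormal basis of real eigenvectors $\psi_p$, $p\in\phi+\Z$, with eigenvalues $E_p$, such that the following hold.
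\begin{enumerate}
\item $E_p$ lies strictly between $p^2$ and the next larger square $q^2$ with $q\in\phi+\Z$, and $E_p-p^2\leq C$.
\item $|\psi_p(q)|\leq C(1+|p^2-q^2|)^{-1}$.
\item $|e^{\ii sH_\phi}(p,q)|\leq C(1+|p^2-q^2|)^{-1}$ for all $s\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1): The operator $H_\phi$ has compact resolvent, and the squares $q^2$ are distinct. By~(\ref{Fiber}), an eigenvector satisfies $(E-q^2)\psi(q)=c_\psi$ for all $q$, where $c_\psi=g\sum_q\psi(q)$. If $c_\psi=0$, then $\psi$ is supported at one point and sums to zero, which is impossible. So the eigenvalues are the roots of $\sum_q(E-q^2)^{-1}=1/g$. The left side is negative below the first pole and decreases from $+\infty$ to $-\infty$ between consecutive poles. This gives the interlacing.

For bounded $p$, use $E_p<(|p|+1)^2$. For large $|p|$, put $E=p^2+3g$. If there is a pole in $(p^2,E]$, then $E_p<E$. Otherwise~(\ref{Sums}) gives $\sum_q(E-q^2)^{-1}\leq\frac2{3g}+C\eta(p)<\frac1g$, and again $E_p<E$.

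\medskip\noindent Part (2): Since $|\psi_p(p)|\leq1$, I have $|c_{\psi_p}|\leq E_p-p^2\leq C$. Hence $|\psi_p(q)|\leq\min(1,C|E_p-q^2|^{-1})$.

\medskip\noindent Part (3): By Part (2), the matrix element is at most
$$\sum_{r\in\phi+\Z}|\psi_r(p)\psi_r(q)|\leq\frac C{1+|p^2-q^2|}\sum_{r\in\phi+\Z}\Big(\frac1{1+|p^2-r^2|}+\frac1{1+|q^2-r^2|}\Big).$$
The last sum is bounded by~(\ref{Sums}).
\end{proof}

\subsection{Reflections between two kicks}

The probability of passing from momentum $p$ to momentum $q$ between two kicks is
$$K(p,q):=\int_0^\infty ds\,\cR e^{-\cR s}\big|e^{\ii sH_\phi/\eps}(p,q)\big|^2 .$$
The kernel $K$ is symmetric because the eigenvectors are real. It satisfies $\sum_qK(p,q)=1$, and Lem.~\ref{LemBloch} gives
\begin{align}\label{KBound}
K(p,q)\leq C(1+|p^2-q^2|)^{-2}.
\end{align}

\begin{lemma}\label{LemRate}
For $n\neq0$,\quad $\displaystyle\Big|\cR\int_{I_n}dp\,K(p,p^*)-\frac{\nu_\eps}{|n|}\Big|\leq C\,\frac{\log(2+|n|)}{n^2}$.
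\end{lemma}

\begin{proof}
It is enough to consider large $|n|$. Put $\eta=\eta(n)$, $\Delta=p^2-p^{*2}=2n\theta$, and $\omega_0=\sqrt{\Delta^2+4g^2}$. I claim that
\begin{align}\label{Lorentz}
K(p,p^*)=\frac{2g^2}{\omega_0^2+\eps^2\cR^2}+O\Big(\frac\eta{\omega_0^2}\Big).
\end{align}
By symmetry I may assume $\Delta>0$. Write $\psi_+,E_+$ for $\psi_p,E_p$, and $\psi_-,E_-$ for $\psi_{p^*},E_{p^*}$. Separating the terms $q=p,p^*$ in $c_\psi=g\sum_q\psi(q)$ gives
$$c_{\psi_\pm}=g_\pm\big(\psi_\pm(p)+\psi_\pm(p^*)\big),\qquad g_\pm:=g\Big(1-g\sideset{}{'}\sum_q\frac1{E_\pm-q^2}\Big)^{-1}=g+O(\eta).$$
Hence $(\psi_\pm(p),\psi_\pm(p^*))$ is an eigenvector, with eigenvalue $E_\pm$, of the matrix
$$\begin{pmatrix}p^2+g_\pm&g_\pm\\g_\pm&p^{*2}+g_\pm\end{pmatrix}.$$
Its squared length is $1-O(n^{-2})$, by Lem.~\ref{LemBloch} and~(\ref{Sums}). The matrix has one eigenvalue on each side of $p^2$, and $E_-<p^2<E_+$. Diagonalizing it therefore gives
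$$\omega:=E_+-E_-=\omega_0+O(\eta),\qquad\psi_\pm(p)\psi_\pm(p^*)=\pm\frac g{\omega_0}\big(1+O(\eta)\big).$$
The remaining eigenvectors contribute $\sum'_r|\psi_r(p)\psi_r(p^*)|=O(n^{-2})$, which is $O(\eta/\omega_0)$ since $\omega_0\leq C|n|$. Thus, uniformly in $s$,
$$\big|e^{\ii sH_\phi}(p,p^*)\big|^2=\frac{g^2}{\omega_0^2}|e^{\ii s\omega}-1|^2+O\Big(\frac\eta{\omega_0^2}\Big).$$
Now $\int_0^\infty ds\,\cR e^{-\cR s}|e^{\ii s\omega/\eps}-1|^2=2\omega^2/(\omega^2+\eps^2\cR^2)$ and $\omega/\omega_0=1+O(\eta)$. This proves~(\ref{Lorentz}).

On $I_n$, I have $dp=d\Delta/(2|n|)$ and $|\Delta|\leq|n|/2$. Integrating~(\ref{Lorentz}) gives
$$\int_{I_n}dp\,K(p,p^*)=\frac1{|n|}\Big(\frac{\pi g^2}{\sqrt{4g^2+\eps^2\cR^2}}+O(\eta)\Big),$$
and the main term in the parentheses equals $\nu_\eps/\cR$.
\end{proof}

For a function $F$, define
$$Q_\phi(F):=\sum_{p,q\in\phi+\Z}\frac{|F(p)-F(q)|^2}{(1+|p^2-q^2|)^2},\qquad Q(F):=\int_0^1d\phi\,Q_\phi(F).$$

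\begin{lemma}\label{LemB}
Let $F$ be bounded and supported in $[-M,M]$, where $M\geq1$.
\begin{enumerate}
\item $(\Pi\cB F)(p)=\sum_qK(p,q)(F(p)-F(q))$.
\item $\|(\cB F)_\phi\|_\HS^2\leq CQ_\phi(F)$.
\item $\|P\cB F\|_2^2\leq CM^2Q(F)+CM^{-1}\|F\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definitions. With $V_s=e^{\ii sH/\eps}$,
\begin{align}\label{Commutator}
\cB F=\int_0^\infty ds\,\cR e^{-\cR s}[F,V_s]V_s^*,\qquad\big|[F,V_s](p,q)\big|\leq C\frac{|F(p)-F(q)|}{1+|p^2-q^2|},
\end{align}
by Lem.~\ref{LemBloch}. This gives Part (2). For Part (3), multiply the kernel by $p$. The rows with $|p|\leq2M$ contribute at most $CM^2Q(F)$ to the squared norm. In the other rows $F(p)=0$, and only $|q|\leq M$ contributes. Their total is at most $C\int dq\,|F(q)|^2\sum_{|p|>2M}p^{-2}$.
\end{proof}

\section{The diagonal approximation}\label{SecDiag}

This section proves Lem.~\ref{LemDiag}. The Hamiltonian suppresses off-diagonal entries on fibers away from the Bragg condition, and the noise carries this information to all other fibers.

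\subsection{An inequality on one fiber}

\begin{lemma}\label{LemFiber}
Let $\phi\in[\frac18,\frac38]$ and $|k|\leq\frac18$. Let $A$ be a Hilbert--Schmidt operator on $\ell^2(\phi+\Z)$ in the domain of the self-adjoint map $A\mapsto Z:=H_\phi^{(k)}A-AH_\phi$. Put $Y(p,q):=A(p+1,q+1)-A(p,q)$. Then the off-diagonal part $A^\perp$ of $A$ satisfies
$$\|A^\perp\|_\HS\leq C\big(\|Z\|_\HS+\|Y\|_\HS\big).$$
\end{lemma}

\begin{proof}
Finite sums of operators $|\psi\rangle\langle\psi'|$ with $\psi,\psi'\in\Dom(H_\phi)$ form a core, since they are dense and invariant under the corresponding unitary group. I may therefore assume that $A$ is such a sum. Its entries are then absolutely summable, so the supremum $\mathfrak s$ of the moduli of all row and column sums of $A^\perp$ is finite. Put $\mu:=\|Z\|_\HS+\|Y\|_\HS$ and $\mathfrak a(p):=A(p,p)$. The difference sequence $\nabla\mathfrak a$ is the diagonal of $Y$, so $\|\nabla\mathfrak a\|_2\leq\mu$. By~(\ref{Fiber}),
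$$Z(p,q)=\big((p+k)^2-q^2\big)A(p,q)+g\sum_rA(r,q)-g\sum_rA(p,r).$$
The number $p+q+k$ is at least $\frac18$ away from $\Z$. Hence, for $p\neq q$,
\begin{align}\label{Entry}
|A(p,q)|\leq C\,\frac{|Z(p,q)|+|\mathfrak a(p)-\mathfrak a(q)|+\mathfrak s}{|p-q|\,\langle p+q\rangle}.
\end{align}

\noindent(i). The ratio $|\mathfrak a(p)-\mathfrak a(q)|/|p-q|$ is at most a multiple of the discrete Hardy--Littlewood maximal function of $\nabla\mathfrak a$ at $p$. That function has $\ell^2$-norm at most $C\mu$. Moreover $\sum_q\langle p+q\rangle^{-2}\leq C$ and $\sum_{p\neq q}|p-q|^{-2}\langle p+q\rangle^{-2}\leq C$. So~(\ref{Entry}) gives
$$\|A^\perp\|_\HS\leq C(\mu+\mathfrak s).$$

\noindent(ii). Fix $p$ and $m\in\mathbb N$, and sum~(\ref{Entry}) over $q$ with $|q-p|>m$. By Cauchy--Schwarz, the first term contributes at most $C\mu$ and the third at most $Cm^{-1/2}\mathfrak s$. For the second, use $|\mathfrak a(p)-\mathfrak a(q)|\leq\mu|p-q|^{1/2}$ and H\"older's inequality with exponents $3$ and $\frac32$ to get $C\mu$. Columns are treated in the same way. Thus
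$$\mathfrak s\leq2m\sup_{p\neq q}|A(p,q)|+C\mu+Cm^{-1/2}\mathfrak s .$$
Choose $m$ so that $Cm^{-1/2}\leq\frac12$, and absorb the last term.

\medskip\noindent(iii). Telescoping $|A(p+i,q+i)|^2$ over $i\geq0$ gives $|A(p,q)|^2\leq2\|A^\perp\|_\HS\|Y\|_\HS$ for $p\neq q$.

\medskip\noindent Together, (i)--(iii) yield $\|A^\perp\|_\HS\leq C\mu+C(\mu\|A^\perp\|_\HS)^{1/2}$, which implies the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{LemDiag}}

\begin{proof}
Part (1): Let $G^\perp=G-\Pi G$. Apply Lem.~\ref{LemFiber} to $A=G_\phi$, for which $Z=\eps(\cM_kG)_\phi$ and $Y=(\cT_1G-G)_\phi$. This gives
$$\int_{1/8}^{3/8}d\phi\,\|G^\perp_\phi\|_\HS^2\leq C\big(\eps^2\|\cM_kG\|_2^2+\|\cT_1G-G\|_2^2\big)\leq C\|G\|_+^2 .$$
Next, $\|G^\perp_{\phi+v}\|_\HS\leq\|G^\perp_\phi\|_\HS+\|(\cT_vG-G)_\phi\|_\HS$. Taking $v=\frac14,\frac12,\frac34$ covers the remaining fibers, so $\|G^\perp\|_2\leq C\|G\|_+$.

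Let $h$ be obtained from the function $\Pi G$ by restricting its Fourier transform to $[-1,1]$. By~(\ref{Symbol}),
$$\|\Pi G-h\|_2^2+\|h'\|_2^2\leq C\cD(\Pi G)\leq C\cD(G).$$
Finally, $\|h\|_\infty^2\leq2\|h\|_2\|h'\|_2\leq Cz^{-1/2}\|G\|_+^2$.

\medskip\noindent Part (2): Let $W=(z-\cL_k)G$. Then $z\|G\|_2^2+\cD(G)=\textup{Re}\langle G,W\rangle\leq\|G\|_+\|W\|_-$. Since $\ii\cM_kG=zG+\cS G-W$,
$$\|\cM_kG\|_2^2\leq C\big(z\|G\|_2^2+\cD(G)+\|W\|_2^2\big).$$
Hence $\|G\|_+^2\leq C\|G\|_+\|W\|_-+C\|W\|_-^2$.
\end{proof}

\section{The classical approximation}\label{SecClassical}

This section proves Lem.~\ref{LemClassical}. In view of~(\ref{Identity}), the main task is to compare $\cR\cJ\cB F$ with the classical reflection term. Define
$$W_F:=\cR\cJ\cB F-\frac{2\nu_\eps}{|p|}F_o,\qquad r_F:=\cR\,\Pi\cB F-\frac{2\nu_\eps}{|p|}F_o .$$
Throughout the section, $|k|\leq\frac18$, and $F$ is compactly supported with a Lipschitz derivative.

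\subsection{Estimates for the reflection term}

\begin{lemma}\label{LemDual}
If $|\langle h,r_F\rangle|\leq c_0\|h\|_\infty+c_1\|h'\|_2$ for all $h\in\mathbf H^1(\R)$, then
$$\|W_F\|_-\leq C\big(\|\cJ\cB F\|_2+\|F_o/p\|_2+z^{-1/4}c_0+c_1\big).$$
\end{lemma}

\begin{proof}
The first two terms on the right bound $\|W_F\|_2$. Given $G$ with $\|G\|_+\leq1$, take $h$ from Lem.~\ref{LemDiag} and write
$$\langle G,W_F\rangle=\langle G-h,W_F\rangle+\langle\cJ h,r_F\rangle+\big\langle\cJ h-h,2\nu_\eps F_o/|p|\big\rangle .$$
The norms $\|G-h\|_2$, $\|\cJ h-h\|_2$, $\|(\cJ h)'\|_2$, and $z^{1/4}\|\cJ h\|_\infty$ are all at most $C$.
\end{proof}

\begin{lemma}\label{LemEven}
If $F$ is even and $\|F^{(i)}\|_\infty\leq Cw^{-i}$ for $i=0,1,2$, then
$$Q(F)\leq Cw^{-3/2}\qquad\text{and}\qquad\|W_F\|_-\leq C\big(w^{-3/4}+z^{-1/4}w^{-3/2}\big).$$
\end{lemma}

\begin{proof}
Put $\delta_\pm=\big||p|\pm|q|\big|$, so that $|p^2-q^2|=\delta_-\delta_+$. The numbers $\delta_-$ and $\delta_+$ are the minimum and the maximum of $|p-q|$ and $|p+q|$. Changing to the variables $p-q\in\Z$ and $p+q\in\R$ shows that
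\begin{align}\label{Converge}
\int_\R dp\sum_{q\in p+\Z,\,q\neq p}\delta_-^{-e_1}\delta_+^{-e_2}<\infty\qquad\text{whenever }e_1<1,\ e_2>1,\ e_1+e_2>2 .
\end{align}
Since $F$ is even and $F'(0)=0$, I have $|F(p)-F(q)|\leq C\min(1,\,\delta_-/w,\,\delta_-\delta_+/w^2)$.

First, $|F(p)-F(q)|^2\leq C(\delta_-/w)^{3/2}$. So~(\ref{Converge}) with $(e_1,e_2)=(\frac12,2)$ gives the bound on $Q(F)$. Second, $|F(p)-F(q)|\leq Cw^{-3/2}\delta_-\delta_+^{1/2}$, and $K(p,q)\leq C(\delta_-\delta_+)^{-15/8}$ by~(\ref{KBound}). So Part (1) of Lem.~\ref{LemB} and~(\ref{Converge}) with $(e_1,e_2)=(\frac78,\frac{11}8)$ give $\|r_F\|_1\leq Cw^{-3/2}$. Now apply Lem.~\ref{LemDual}, using $\|\cJ\cB F\|_2^2\leq CQ(F)$.
\end{proof}

For odd $F$, the kernel $\cB F$ is concentrated on the few fibers near the Bragg condition, and one more kick spreads it out. To quantify this, let $y_M(\phi):=M^{1/2}(1+M|\theta|)^{-1}$ for $M\geq2$, where $|\theta|$ is the distance from $\phi$ to $\frac12\Z$. Define
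$$\kappa(M):=M^{-1/2}+\|j*y_M\|_{L^2(0,1)} .$$
The functions $y_M$ are bounded in $L^2(0,1)$ and are $O(M^{-1/2}\log M)$ in $L^1(0,1)$. Split the periodization of $j$ into a bounded part and a part with small integral, and apply Young's inequality on the circle to each. This gives
\begin{align}\label{Kappa}
\lim_{M\to\infty}\kappa(M)=0,\qquad\text{and}\qquad\kappa(M)\leq CM^{-1/2}\log M\ \text{ if $\textstyle\sum_nj(\cdot+n)$ is bounded}.
\end{align}

\begin{lemma}\label{LemOdd}
Let $M,\Lambda\geq2$. Let $F$ be odd, with $|F(p)|\leq\beta p^2$ and $\|F''\|_\infty\leq\beta'$. Suppose that its support lies in $[-M,M]$ and meets at most $\Lambda$ cells.
\begin{enumerate}
\item $Q(F)\leq C\beta^2\Lambda M^3$.
\item $\|W_F\|_-\leq C\beta\Lambda^{1/2}M^{3/2}\kappa(M)+Cz^{-1/4}\big(\beta\Lambda\log M+\beta'\log\Lambda\big)$.
\item $\|\cB F\|_*\leq C\beta M^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
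Part (1): By~(\ref{Sums}), $\sum_{q\neq p}(1+|p^2-q^2|)^{-2}\leq C(1+|p\theta|)^{-2}$. A cell contains at most one point of each fiber, and $p^2/(1+|p\theta|)$ increases with $|p|$. Hence
\begin{align}\label{Thin}
Q_\phi(F)\leq C\sum_{p\in\phi+\Z}\frac{|F(p)|^2}{(1+|p\theta|)^2}\leq C\beta^2\Lambda M^3\,y_M(\phi)^2 .
\end{align}
Integrate over $\phi$.

\medskip\noindent Part (2): I apply Lem.~\ref{LemDual}. Since $\|(\cT_vG)_\phi\|_\HS=\|G_{\phi+v}\|_\HS$, Lem.~\ref{LemB} and~(\ref{Thin}) give
$$\|\cJ\cB F\|_2\leq C\beta\Lambda^{1/2}M^{3/2}\|j*y_M\|_{L^2(0,1)} .$$
Also $\|F/p\|_2\leq\beta\Lambda^{1/2}M$. Next write $r_F=r_0+r_1$, where
$$r_0(p):=\cR\sideset{}{'}\sum_qK(p,q)\big(F(p)-F(q)\big),\qquad r_1(p):=\cR K(p,p^*)\big(F(p)-F(p^*)\big)-\frac{2\nu_\eps}{|p|}F(p).$$
The condition $q\neq p,p^*$ is symmetric in $p$ and $q$. So~(\ref{KBound}) and~(\ref{Sums}) give
$$\|r_0\|_1\leq C\int dp\,|F(p)|\langle p\rangle^{-2}\leq C\beta\Lambda .$$

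The function $r_1$ vanishes outside at most $\Lambda$ cells. On each cell $\int_{I_n}|r_1|\leq C\beta M$ by~(\ref{KBound}), and $\int_{I_0}|r_1|\leq C\beta$. For $n\neq0$, oddness gives
$$F(p)-F(p^*)=F(\tfrac n2+\theta)+F(\tfrac n2-\theta)=2F(\tfrac n2)+O(\beta'\theta^2).$$
Using Lem.~\ref{LemRate} and $\theta^2K(p,p^*)\leq Cn^{-2}$, I obtain, for the cells in question,
$$\cR\int_{I_n}dp\,K(p,p^*)\big(F(p)-F(p^*)\big)=\frac{2\nu_\eps}{|n|}F(\tfrac n2)+O\Big(\beta\log M+\frac{\beta'}{n^2}\Big).$$
On the other hand, $|p|^{-1}=2|n|^{-1}+O(n^{-2})$ on $I_n$, and $\int_{I_n}F=\frac12F(\frac n2)+O(\beta')$. Thus
$$\int_{I_n}dp\,\frac{2\nu_\eps}{|p|}F(p)=\frac{2\nu_\eps}{|n|}F(\tfrac n2)+O\Big(\beta+\frac{\beta'}{|n|}\Big).$$
The main terms cancel, and so $\sum_n|\int_{I_n}r_1|\leq C(\beta\Lambda\log M+\beta'\log\Lambda)$. A function $h\in\mathbf H^1(\R)$ differs on $I_n$ from $h(\frac n2)$ by at most $\|h'\|_{L^2(I_n)}$. Summing over the cells with Cauchy--Schwarz,
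$$|\langle h,r_F\rangle|\leq C\big(\beta\Lambda\log M+\beta'\log\Lambda\big)\|h\|_\infty+C\beta\Lambda^{1/2}M\|h'\|_2 .$$
Lemma~\ref{LemDual} now gives the claim, since $M\leq M^{3/2}\kappa(M)$.

\medskip\noindent Part (3): Apply the Schur test to the symmetric bound in~(\ref{Commutator}). In each row the partner contributes at most $C\beta M^2(1+M|\theta|)^{-1}$. By~(\ref{Spacing}), the other entries contribute at most $C\beta M\log M$. Therefore $\|(\cB F)_\phi\|\leq C\beta\big(M^{3/2}y_M(\phi)+M\log M\big)$, which has $L^2(0,1)$-norm at most $C\beta M^{3/2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemClassical}}

\begin{proof}
Lemma~\ref{LemEven} applies to $F_e$. Lemma~\ref{LemOdd} applies to $F_o$ with
$$\beta=CL^{-3/2}w^{-1},\qquad\beta'=Cw^{-2},\qquad M=CL,\qquad\Lambda=Cw .$$
Since $z^{-1/4}=w^{1/2}$ and $L\geq w\to\infty$, these lemmas and~(\ref{Kappa}) give $Q(F)\leq C/w$ and
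$$\|W_F\|_-\leq Cw^{-3/4}+Cw^{-1/2}\kappa(CL)+Cw^{1/2}\big(L^{-3/2}\log L+w^{-2}\log w\big)=o(w^{-1/2}).$$
By Lem.~\ref{LemB}, $\|\cB F\|_2\leq Cw^{-1/2}$ and $\|P\cB F\|_2\leq CLw^{-1/2}$. So~(\ref{Drift}) applies to $\cA F$, and~(\ref{Identity}) yields
$$\cL_k\cA F-\cL_u^{\textup{cl}}F=-W_F-\Big(\cS F+\frac\sigma2F''\Big)+\ii u\big(k\cA F-2P\cB F\big).$$
The second and third terms are bounded in (i) and (ii).

\medskip\noindent(i). The second term is a Fourier multiplier applied to $F$, with symbol $m(x)=\cR-\widehat j(x)-\frac\sigma2x^2$. By~(\ref{Rates}), $|m(x)|\leq\sigma x^2$ everywhere and $m(x)=o(x^2)$ as $x\to0$. So for each $\delta>0$,
$$|m(x)|\leq\min(1,|x|)\big(\delta|x|+C_\delta x^2\big).$$
The lower bound in~(\ref{Symbol}) and Cauchy--Schwarz then give
$$\Big\|\cS F+\frac\sigma2F''\Big\|_-\leq C\delta\|F'\|_2+C_\delta\|F''\|_2\leq C\delta w^{-1/2}+C_\delta w^{-3/2}.$$
This is $o(w^{-1/2})$ because $\delta$ is arbitrary.

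\medskip\noindent(ii). The third term has $\|\cdot\|_2$-norm at most $C(u^2w^{1/2}+|u|Lw^{-1/2})$. This is $o(w^{-3/2})$ because $uLw\to0$. By~(\ref{Crude}), its $\|\cdot\|_-$-norm is $o(w^{-1/2})$.
\end{proof}

\section{The scaling limit}\label{SecLimit}

I use the Trotter--Kato theorem in the following form~\cite[Ch.1, Thm.6.1]{EK}. Let $T_s$ and $T_s^{(n)}$ be strongly continuous contraction semigroups on Banach spaces $\mathbf b$ and $\mathbf b_n$, with generators $\cG$ and $\cG_n$. Let $\Theta_n:\mathbf b\to\mathbf b_n$ be uniformly bounded linear maps. Suppose that for each $f$ in a core for $\cG$ there are $G_n\in\Dom(\cG_n)$ with $\|G_n-\Theta_nf\|\to0$ and $\|\cG_nG_n-\Theta_n\cG f\|\to0$. Then $\|T_s^{(n)}\Theta_nf-\Theta_nT_sf\|\to0$ for all $f\in\mathbf b$ and $s\geq0$.

\begin{proof}[Proof of Thm.~\ref{ThmSemigroup}]
I apply this with $\mathbf b=C_0(\Sigma)$, $\mathbf b_n=\cK_*$, and the semigroups $s\mapsto\Phi^{(k)}_{st}$. The maps $\Theta$ are contractions.

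The space $C_c^\infty(\Sigma)$ is a core for $\cG$. In cases (1) and (2) this holds because $\cG$ is a bounded perturbation of $\frac\sigma2\partial_y^2$. In case (3), a finite measure $\mu$ that annihilates $(1-\cG)C_c^\infty(\R)$ solves $\frac\sigma2\mu''=(1+\frac{2\xi^2}\nu|y|^3)\mu$. It is therefore a $C^2$ function, and $|\textup{Re}\,\mu|$ and $|\textup{Im}\,\mu|$ are convex and integrable. So $\mu=0$, and $(1-\cG)C_c^\infty(\R)$ is dense. Symmetrizing gives the same for even functions.

Fix $f\in C_c^\infty(\Sigma)$, and put $z=1/t$ and $G:=z(z-\cL_k)^{-1}\Theta(1-\cG)f\in\cK$. Then $t\cL_kG-\Theta\cG f=G-\Theta f$. It thus suffices to prove that $\|G-\Theta f\|_*\to0$.

\medskip\noindent(i). I construct functions $F$ that satisfy the hypotheses of Lem.~\ref{LemClassical} and
\begin{align}\label{Choice}
\|F-\Theta f\|_\infty\to0,\qquad\|t\cL_u^{\textup{cl}}F-\Theta\cG f\|_\infty\to0 .
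\end{align}
In case (1), take $F=\Theta f$. Here $L\geq cw^2$, and $|p|/\bp\to1$ uniformly on the support of $F$. This gives~(\ref{Admissible}) and~(\ref{Choice}), and $|u|Lw\leq C/w$.

In cases (2) and (3), the function $\Theta f$ is smooth and even. Take
$$F_e=\Theta f,\qquad F_o(p)=\frac{\ii u}{\nu_\eps}\,p|p|\,\Theta f(p).$$
Here $|u|\leq CL^{-3/2}w^{-1}$, so $uLw\to0$. Moreover $\|F_o^{(i)}\|_\infty\leq C|u|L^2w^{-i}$ for $i=0,1,2$, and $|u|L^2\leq C\sqrt{L/t}\to0$. This gives~(\ref{Admissible}) and the first limit in~(\ref{Choice}). The reflection term cancels $2\ii upF_e$ exactly, leaving
$$\cL_u^{\textup{cl}}F=\frac\sigma2F_e''-\frac{2u^2}{\nu_\eps}|p|^3F_e+\frac\sigma2F_o'' .$$
The second limit in~(\ref{Choice}) follows from the value of $u$ in the table.

\medskip\noindent(ii). The difference $G-\cA F$ solves
$$(z-\cL_k)(G-\cA F)=z(\Theta f-F)+z\big(t\cL_u^{\textup{cl}}F-\Theta\cG f\big)+z\cB F+\big(\cL_k\cA F-\cL_u^{\textup{cl}}F\big).$$
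The functions in~(\ref{Choice}) are supported on sets of measure $O(w)$. So the first three terms on the right have $\|\cdot\|_2$-norm $o(w^{-3/2})$. By~(\ref{Crude}) and Lem.~\ref{LemClassical}, the whole right side has $\|\cdot\|_-$-norm $o(w^{-1/2})$. Both parts of Lem.~\ref{LemDiag} now give $\|G-\cA F\|_*\leq Cw^{1/2}\cdot o(w^{-1/2})\to0$. Finally, $\|\cA F-\Theta f\|_*\leq\|\cB F\|_2+\|F-\Theta f\|_\infty\to0$.
\end{proof}

\section{Asymptotics of the second moment}\label{SecMoment}

In this section $\eps$ is fixed, $\nu=\nu_\eps$, $k=0$, and the hypotheses of Thm.~\ref{ThmMoment} are in force. The displacement is a time integral of the momentum. I split the momentum into dyadic ranges and bound each range through the resolvent.

\subsection{An estimate for the resolvent}

\begin{lemma}\label{LemResolvent}
Fix an even $\chi\in C_c^\infty(\R)$. Let $M\geq2$ and $M\leq z^{-1}\leq M^2$, and put
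$$f(p):=p\,\chi(p/M),\qquad F(p):=\frac{|p|f(p)}{2\nu+z|p|}.$$
Then $(z-\cL_0)^{-1}f=F+h+N$, where $h$ is a function and $N\in\cK$, with
$$\|h\|_\infty\leq Cz^{-1/4}M^{3/2}\log M,\qquad\|N\|_*\leq CM^{3/2}\log M .$$
\end{lemma}

\begin{proof}
The function $F$ is odd and satisfies $|F^{(i)}(p)|\leq C|p|^{2-i}$ for $i=0,1,2$. So Lem.~\ref{LemOdd} applies with $\beta,\beta'\leq C$, and with the radius of the support and the number of cells both $O(M)$. Let $G=(z-\cL_0)^{-1}f-\cA F$. By~(\ref{Identity}) and the choice of $F$,
$$(z-\cL_0)G=z\cB F-\cS F-W_F .$$
Here $\|z\cB F\|_-\leq Cz^{1/2}M^2\leq CM^{3/2}$, and $\|\cS F\|_-\leq C\cD(F)^{1/2}\leq C\|F'\|_2\leq CM^{3/2}$. Lemma~\ref{LemOdd},~(\ref{Kappa}), and $z^{-1/4}\leq M^{1/2}$ give $\|W_F\|_-\leq CM^{3/2}\log M$. Hence $\|G\|_+\leq CM^{3/2}\log M$ by Lem.~\ref{LemDiag}. Take $h$ from that lemma, put $N=G-h-\cB F$, and use Part (3) of Lem.~\ref{LemOdd}.
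\end{proof}

\subsection{Proof of Theorem~\ref{ThmMoment}}

For an operator $A$, write $A(s):=U_s^*AU_s$. For a real function $f$, put $Y_r[f]:=\int_0^rds\,f(P)(s)$. For random operators, define $\langle A,A'\rangle_\rho:=\E\,\Tr[\rho A^*A']$, with corresponding seminorm $\|A\|_\rho$. The kicks commute with $X$, and~(\ref{Boost}) with Duhamel's formula gives
$$\eps X(t)=\eps X+2Y_t[p]\qquad\text{on }\Dom(X)\cap\Dom(P).$$
It is therefore enough to show that
\begin{align}\label{Goal}
\lim_{t\to\infty}t^{-5/2}\|Y_t[p]\|_\rho^2=\frac1\nu\int_0^1ds\,\E\big|\sqrt\sigma B_s\big|^3=\frac45\sqrt{\frac2\pi}\;\frac{\sigma^{3/2}}\nu .
\end{align}

\begin{proof}[Proof of~(\ref{Goal})]
\text{ }

\noindent(i). \emph{Bounds on the state.} By~(\ref{Boost}) and the symmetry of $j$, averaging over kicks $\pm v$ increases $\langle\psi,H\psi\rangle$ by $v^2\|\psi\|^2$. It increases $\|H\psi\|^2$ by at most $6v^2\langle\psi,H\psi\rangle+v^4\|\psi\|^2$. In particular, $\Phi_s^*(H)=H+\sigma s$.

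Let $\rho'$ and $\rho''$ be the compressions of $\rho$ to the spectral subspaces $H\leq\sqrt t$ and $H>\sqrt t$. Then $\Tr[\rho''H]\to0$ and $\Tr[\rho'']\leq t^{-1/2}\Tr[\rho''H]$. Since $P^2\leq H$,
$$\big|\,\|Y_t[p]\|_\rho-\|Y_t[p]\|_{\rho'}\big|\leq\|Y_t[p]\|_{\rho''}\leq t\big(\Tr[\rho''H]+\sigma t\,\Tr[\rho'']\big)^{1/2}=o(t^{5/4}).$$
So I may replace $\rho$ by $\rho'$. Note that $\rho'\to\rho$ in trace norm. Write $\rho'_s=\Phi_s(\rho')$. For $t\geq1$ and all $s\geq0$, the preceding paragraph gives $\Tr[\rho_s'H]\leq C(t+s)$ and $\Tr[\rho_s'H^2]\leq C(t+s)^2$.

On each fiber,~(\ref{Fiber}) implies $p^4|\psi(p)|^2\leq2|(H_\phi\psi)(p)|^2+2g\langle\psi,H_\phi\psi\rangle$. Summing over $|p|\geq M$ gives, for $1\leq M\leq t$ and $i\in\{0,2\}$,
\begin{align}\label{Tail}
\Tr\big[\rho_s'|P|^i1_{|P|\geq M}\big]\leq CM^{i-4}(t+s)^2+CM^{i-3}(t+s)\leq CM^{i-4}(t+s)^2 .
\end{align}

The density of the momentum modulo $1$ in the state $\rho$ is at most $C\,\Tr[\rho(1+X^2)]$, by the Sobolev inequality on unit intervals. Spectral projections of $H$ do not increase this density, the Hamiltonian evolution preserves it, and kicks translate it. Hence, for every fibered operator $G$,
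\begin{align}\label{Star}
\Tr[\rho_s'G^*G]\leq C\|G\|_*^2 .
\end{align}

Fix an even $\chi\in C_c^\infty(\R)$ with $1_{[-1,1]}\leq\chi\leq1_{[-2,2]}$, and put $\chi_1(y)=\chi(y/2)-\chi(y)$. Let $\delta=\frac1{100}$ and $M_i=2^it^{1/2+\delta}$. Let $I=O(\log t)$ be the first index with $M_I\geq t^{7/8}$. I split
$$p=p\,\chi(p/M_0)+\sum_{i=0}^{I-1}p\,\chi_1(p/M_i)+p\big(1-\chi(p/M_I)\big).$$
By~(\ref{Tail}), the last piece contributes at most $Ct^2/M_I\leq Ct^{9/8}$ to $\|Y_t[p]\|_{\rho'}$. For the other pieces $f$, write $Y_r=Y_r[f]$ and
$$R_f:=(z-\cL_0)^{-1}f=\int_0^\infty ds\,e^{-zs}\Phi_s^*(f),$$
which is a bounded operator. The independence of the increments of the noise gives
\begin{align}\label{Kubo}
\|Y_r\|_{\rho'}^2=2\,\textup{Re}\int_0^rds\int_0^{r-s}ds'\,\Tr\big[\rho_s'f\,\Phi_{s'}^*(f)\big].
\end{align}

\noindent(ii). \emph{The middle pieces.} Let $f=p\,\chi_1(p/M)$ with $M=M_i$, $i<I$, and take $z=1/t$. Lemma~\ref{LemResolvent} applies and gives $\|F+h\|_\infty\leq CM^2\log M$. Let $\pi_s:=\Tr[\rho'_s1_{|P|\geq M}]$. By Cauchy--Schwarz,~(\ref{Star}), and~(\ref{Tail}),
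\begin{align*}
\big|\Tr[\rho_s'fR_f]\big|&\leq C\log t\,\big(M^3\pi_s+M^{5/2}\pi_s^{1/2}\big)\\
&\leq C\Big(1+\frac st\Big)^2\log t\,\Big(\frac{t^2}M+tM^{1/2}\Big)\leq C\Big(1+\frac st\Big)^2t^{3/2-\delta}\log t .
\end{align*}
Taking the Laplace transform of~(\ref{Kubo}),
$$\int_0^\infty dr\,ze^{-zr}\|Y_r\|_{\rho'}^2=2\,\textup{Re}\int_0^\infty ds\,e^{-zs}\Tr[\rho_s'fR_f]\leq Ct^{5/2-\delta}\log t .$$
The same bound holds with the initial state $\rho_t'$ in place of $\rho'$. Now
$$\|Y_t\|_{\rho'}\leq\|Y_{t+r}\|_{\rho'}+\|Y_{t+r}-Y_t\|_{\rho'}=\|Y_{t+r}\|_{\rho'}+\|Y_r\|_{\rho_t'} .$$
Squaring and averaging against $ze^{-zr}dr$ gives $\|Y_t\|_{\rho'}^2\leq Ct^{5/2-\delta}\log t$. The $O(\log t)$ middle pieces together therefore contribute $o(t^{5/4})$.

\medskip\noindent(iii). \emph{The first piece.} Let $f=p\,\chi(p/M_0)$, and now take $z=t^{-7/8}$. Lemma~\ref{LemResolvent} gives
$$\|h\|_\infty+\|N\|_*\leq Ct^{31/32+3\delta/2}\log t=o(t).$$
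Also $\Tr[\rho'_sf^2]\leq Ct$ for $s\leq t$. With~(\ref{Star}), it follows that, uniformly for $s\leq t$,
\begin{align}\label{Bulk}
\Tr[\rho_s'fR_f]=\Tr[\rho_s'fF]+o(t^{3/2}),\qquad\|R_f(s)\|_{\rho'}\leq Ct^{1+2\delta}.
\end{align}
The function $t^{-3/2}(fF)(\sqrt t\,y)$ converges locally uniformly to $|y|^3/(2\nu)$. It is bounded by $|y|^3/(2\nu)$ and vanishes for $|y|>2t^\delta$. By~(\ref{Joint}) with $\xi=0$ and $\bp=0$, the law of $|P|/\sqrt t$ in the state $\rho'_{st}$ converges to that of $|\sqrt\sigma B_s|$. The bound~(\ref{Tail}) supplies uniform integrability. Hence, boundedly for $s\in[0,1]$,
\begin{align}\label{Third}
t^{-3/2}\Tr[\rho_{st}'fF]\longrightarrow\frac1{2\nu}\E\big|\sqrt\sigma B_s\big|^3 .
\end{align}

Insert the identity $\int_0^{r}ds\,\Phi_s^*(f)=R_f-\Phi_r^*(R_f)+z\int_0^rds\,\Phi_s^*(R_f)$ into~(\ref{Kubo}). This gives
$$\frac12\|Y_r\|_{\rho'}^2=\textup{Re}\Big(\int_0^rds\,\Tr[\rho_s'fR_f]-\big\langle Y_r,R_f(r)\big\rangle_{\rho'}+z\int_0^rds\,\big\langle Y_s,R_f(s)\big\rangle_{\rho'}\Big).$$
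Let $\overline Y:=\sup_{r\leq t}\|Y_r\|_{\rho'}$. For $r\leq t$, the last two terms are at most $C(1+zt)t^{1+2\delta}\,\overline Y=o(t^{5/4})\overline Y$ by~(\ref{Bulk}). The first term is $O(t^{5/2})$ by~(\ref{Bulk}) and~(\ref{Third}). So $\overline Y=O(t^{5/4})$, and the last two terms are $o(t^{5/2})$. Setting $r=t$ and using~(\ref{Bulk}) and~(\ref{Third}) once more proves~(\ref{Goal}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Solve} S.~Albeverio, F.~Gesztesy, R.~H\o egh-Krohn, H.~Holden: \emph{Solvable Models in Quantum Mechanics}, Springer, 1988.

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat, M.~Novack: \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE \textbf{17} (2024).

\bibitem{Dispersion} J.~T.~Clark: \emph{Suppressed dispersion for a randomly kicked quantum particle in a Dirac comb}, arXiv:1008.4502.

\bibitem{Ballistic} J.~T.~Clark: \emph{A ballistic motion disrupted by quantum reflections}, arXiv:1205.1205.

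\bibitem{EK} S.~N.~Ethier, T.~G.~Kurtz: \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{KS} Y.~Kang, J.~Schenker: \emph{Diffusion of wave packets in a Markov random potential}, J. Stat. Phys. \textbf{134} (2009).

\bibitem{KV} C.~Kipnis, S.~R.~S.~Varadhan: \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. \textbf{104} (1986).

\bibitem{LiLu} B.~Li, J.~Lu: \emph{Quantum space-time Poincar\'e inequality for Lindblad dynamics}, arXiv:2406.09115.

\bibitem{PSV} G.~C.~Papanicolaou, D.~Stroock, S.~R.~S.~Varadhan: \emph{Martingale approach to some limit theorems}, in: Papers from the Duke Turbulence Conference, Duke University, 1977.

\bibitem{STZ} J.~Schenker, F.~Z.~Tilocco, S.~Zhang: \emph{Diffusion in the mean for a periodic Schr\"odinger equation perturbed by a fluctuating potential}, arXiv:1901.06598.

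\end{thebibliography}

\end{document}
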